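# Nielsen realization for arbitrary subgroups of big mapping class groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $S$ be a surface of infinite type, orientable or not, whose boundary is empty or a union of circles. We prove that a subgroup $G$ of its mapping class group is realized by isometries of a hyperbolic metric if and only if every simple closed curve crosses only finitely many of its $G$-translates. No algebraic assumption is made on $G$, and it suffices to test curves of one topological type. For surfaces without boundary we show that the realizing action is unique up to conjugacy. We deduce that all locally finite subgroups and all virtually free subgroups lift to the diffeomorphism group.

## 1. Introduction

Throughout, $S$ is a connected surface whose fundamental group is not finitely generated. It may be non-orientable, and its boundary is a possibly empty union of circles. The group $\operatorname{Map}(S)$ consists of the isotopy classes of all homeomorphisms of $S$. The boundary need not be fixed pointwise.

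A *curve* is the isotopy class of a simple closed curve that is not boundary-parallel and does not bound a disc, a once-punctured disc or a Möbius band. Two curves *cross* if they are distinct and have no disjoint representatives.

Hyperbolic metrics are complete and have geodesic boundary. When $\partial S=\varnothing$, such a metric is *of the first kind* if the limit set of its deck group is the whole circle.

A *lift* of $G\le \operatorname{Map}(S)$ is a homomorphism $\sigma\colon G\to\operatorname{Homeo}(S)$ such that $\sigma(g)$ represents $g$ for every $g$. We call $G$ *realizable* if some lift acts by isometries of a hyperbolic metric.

### Previous results

Kerckhoff [Ke] proved that finite subgroups are realizable for finite-type surfaces of negative Euler characteristic. Such surfaces have finite isometry groups, so his theorem describes all their realizable subgroups.

In infinite type, isometry groups can be infinite. Aougab, Patel and Vlamis [APV] showed that on many surfaces every countable group occurs abstractly as an isometry group. This does not decide whether a *given* subgroup of $\operatorname{Map}(S)$ is realizable. The best results I know on that question are three sufficient conditions, all for orientable surfaces.

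* **Finite groups.** Afton, Calegari, Chen and Lyman [ACCL] proved that finite subgroups are realizable, with cusps at the punctures and boundary components of length $1$.
* **Translations.** Bestvina, Fanoni and Tao [BFT] proved that a mapping class is represented by an isometric translation if the iterates of every curve leave every compact set. They also realize periodic classes on surfaces with noncompact boundary components, a setting not considered here.
* **Uniformly quasiconformal groups.** Markovic [Ma] proved that a group with a bounded orbit in the quasiconformal Teichmüller space of a Riemann surface has a fixed point in that space.

In the negative direction, Chen and He [CH] showed that for some infinite-type surfaces the whole mapping class group has no lift.

### New results

Our main theorem determines all realizable subgroups. Given a Riemannian metric, let $\ell(a)$ be the infimum of the lengths of loops freely homotopic to $a$.

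**Theorem A.** *Let $G$ be any subgroup of $\operatorname{Map}(S)$. Let $\mathcal T$ be any nonempty $\operatorname{Map}(S)$-invariant set of curves, for example all curves or the curves of one topological type. The following are equivalent.*

1. *$G$ is realizable.*
2. *$G$ has a lift that acts properly discontinuously on $S$.*
3. *For some complete Riemannian metric on $S$, we have $\sup_{g\in G}\ell(ga)<\infty$ for each $a\in\mathcal T$.*
4. *For each $a\in\mathcal T$ and each curve $b$, only finitely many curves in the orbit $Ga$ cross $b$.*
5. *Each $a\in\mathcal T$ crosses only finitely many curves in its own orbit $Ga$.*

*The metric in (1) can be chosen so that all punctures are cusps and all boundary components have length $1$. If $\partial S=\varnothing$, it can be chosen of the first kind.*

The substance is the implication (5)⇒(1). Finite groups trivially satisfy (5), and the cyclic groups in the translation theorem satisfy (4). So Theorem A contains the main theorem of [ACCL] and the translation theorem of [BFT]. Our proof uses neither.

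Markovic's hypothesis gives $\ell(ga)\le K\ell(a)$ with a single constant $K$, whereas (3) requires no uniformity in $a$. Unlike his theorem, ours makes no claim about the quasiconformal class of the invariant metric.

The next two theorems concern uniqueness and lifts that need not be isometric.

**Theorem B.** *Suppose $\partial S=\varnothing$. Any two properly discontinuous lifts of a subgroup of $\operatorname{Map}(S)$ are conjugate by a homeomorphism isotopic to the identity. Consequently, conjugacy classes of properly discontinuous subgroups of $\operatorname{Homeo}(S)$ correspond bijectively to conjugacy classes of subgroups of $\operatorname{Map}(S)$ satisfying (5).*

**Theorem C.** *Suppose $\partial S=\varnothing$. A subgroup $H\le\operatorname{Map}(S)$ lifts to $\operatorname{Diff}(S)$ in each of the following cases.*

* *(a) $H$ acts on a tree without inversions and with realizable vertex stabilizers.*
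* *(b) Every finitely generated subgroup of $H$ is realizable.*

*In particular, all virtually free subgroups and all locally finite subgroups lift.*

Theorem A does not reduce to the cyclic or finitely generated case. Section 8 gives a non-realizable $\mathbb Z^2$ all of whose cyclic subgroups are realizable. It also gives non-realizable copies of $\mathbb Q$ and $\mathbb Q/\mathbb Z$ all of whose finitely generated subgroups are realizable.

### Method

An infinite realizable group preserves no essential finite-type subsurface, so the invariant exhaustion of [ACCL] is unavailable. Instead, we use subsurface projections, in the style of Masur and Minsky, to show that (5) makes orbits of curves locally finite. We then show that the extension of $G$ by $\pi_1(S)$ acts on the circle at infinity as a convergence group.

Using this circle action goes back to Nielsen. Deducing realization from the convergence group theorem is the approach of Tukia, Gabai and Casson–Jungreis for finite groups on closed surfaces. Proposition 5 is similar in spirit to a criterion of Swenson [Sw].

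## 2. Background

Let $\mathbb D$ be the Poincaré disc, with boundary $S^1$. The group $\operatorname{Isom}(\mathbb D)$ includes orientation-reversing maps, and we also regard it as a subgroup of $\operatorname{Homeo}(S^1)$. We use the following known results.

**(F1)** Homotopic homeomorphisms of $S$ are isotopic [Ep; CC].

**(F2)** Let $f\colon\mathbb D/\Pi\to\mathbb D/\Pi'$ be a homeomorphism between hyperbolic surfaces of the first kind, and let $\tilde f\colon\mathbb D\to\mathbb D$ cover $f$. There is a unique $\partial\tilde f\in\operatorname{Homeo}(S^1)$ that conjugates each $p\in\Pi$ to $\tilde fp\tilde f^{-1}\in\Pi'$. See [CC] and [Ša, Theorem 3.6]. The non-orientable case follows from the orientable one by taking orientation covers.

**(F3)** Let $\Theta$ be the space of ordered triples of distinct points of $S^1$. A subgroup of $\operatorname{Homeo}(S^1)$ acting properly discontinuously on $\Theta$ is conjugate in $\operatorname{Homeo}(S^1)$ to a discrete subgroup of $\operatorname{Isom}(\mathbb D)$. This is the convergence group theorem [Tu; Ga; CJ]; see [Bo] for the formulation by triples. The group need not be finitely generated or orientation-preserving.

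**(F4)** Every $\varphi\in\operatorname{Homeo}(S^1)$ has an extension $E(\varphi)$ that is a diffeomorphism of $\mathbb D$, and $E(\alpha\varphi\beta)=\alpha E(\varphi)\beta$ for all $\alpha,\beta\in\operatorname{Isom}(\mathbb D)$ [DE].

For a finite-type surface $F$ with compact boundary, let $\mathcal{AC}(F)$ be its arc and curve graph. Its vertices are the curves of $F$ and the isotopy classes of essential arcs with endpoints on $\partial F$. Endpoints may slide along $\partial F$. Edges join vertices with disjoint representatives. Write $d$ for the graph distance.

**(F5)** If $-\chi(F)$ is sufficiently large, then $F$ has a pseudo-Anosov mapping class $f$ [Th; Pe], and $d(c,f^nc)\to\infty$ for every curve $c$ of $F$.

For orientable $F$, the last assertion follows from [MM, Proposition 4.6], since $\mathcal{AC}(F)$ is quasi-isometric to the curve graph. For non-orientable $F$, pass to the orientation cover. The class $f$ lifts to a pseudo-Anosov class, and a path in $\mathcal{AC}(F)$ lifts to a path of no greater length.

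### The easy implications

(1)⇒(2) holds because the normalizer of a non-elementary discrete subgroup of $\operatorname{Isom}(\mathbb D)$ is discrete. The implications (1)⇒(3) and (4)⇒(5) are immediate. For (2)⇒(4), apply proper discontinuity to compact representatives of $a$ and $b$.

For (3)⇒(4), fix a representative of $b$ and a number $L>\sup_g\ell(ga)$. Every $ga$ crossing $b$ is represented by a loop of length at most $L$ meeting that representative. By completeness, these loops lie in one compact set. By Arzelà–Ascoli, they fall into finitely many free homotopy classes.

It remains to prove (5)⇒(1).

### Setting for Sections 3–5

In Sections 3–5 we assume that $\partial S=\varnothing$ and that (5) holds. We require only that $\mathcal T$ be nonempty and invariant under $G$ and under compactly supported homeomorphisms. This weaker requirement is used in Section 6.

Choose a locally finite decomposition of $S$ into pairs of pants, allowing punctures and one-sided cutting curves. Give each pair of pants the hyperbolic metric with boundary lengths $1$ and cusps at its punctures. Only finitely many isometry types occur, so gluing gives a complete metric. Every point lies in its convex core, so it is of the first kind. Write $S=\mathbb D/\Pi$, and identify each curve with its geodesic in this reference metric.

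A *block* is a connected finite union $F$ of these pants that is large enough for (F5). Its interior is denoted $F^\circ$. Every compact subset of $S$ lies in the interior of a block.

If a curve $x$ meets $F^\circ$, then either $x\subset F^\circ$ or $x\cap F$ is a finite union of essential arcs. Let $P(x)$ be the resulting nonempty set of vertices of $\mathcal{AC}(F)$. Curves that do not cross are equal or disjoint. Therefore

$$
x,y\text{ meet }F^\circ\text{ and do not cross}
\quad\Longrightarrow\quad
\operatorname{diam}\bigl(P(x)\cup P(y)\bigr)\le1. \tag{2.1}
$$

## 3. Orbits of curves are locally finite

**Lemma 1.** *Let $F$ be a block whose interior contains a curve of $\mathcal T$. There are $c_1,c_2,c_3,c_4\in\mathcal T$ in $F^\circ$ with pairwise distances at least $5$ in $\mathcal{AC}(F)$. Every curve meeting $F^\circ$ crosses at least three of them.*

*Proof.* Take $c\in\mathcal T$ in $F^\circ$ and $f$ as in (F5). After replacing $f$ by a power, we can represent it by a homeomorphism that is the identity near $\partial F$ and near the punctures. This extends to a compactly supported homeomorphism of $S$. Put $c_k=f^{kN}c$ with $N$ large.

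If $x$ meets $F^\circ$ and crosses neither $c_k$ nor $c_l$, then (2.1) gives $d(c_k,c_l)\le2$. Hence $k=l$. ∎

**Proposition 2.** *For each $a\in\mathcal T$ and each compact $K\subset S$, only finitely many curves of $Ga$ meet $K$.*

*Proof.* Choose a block $F$ with $K\cup a\subset F^\circ$, and choose $c_1,\dots,c_4$ by Lemma 1. We show that only finitely many curves of $Ga$ meet $F^\circ$.

*Step 1. The set $Z=\{x\in Ga: x\subset F^\circ\}$ is finite.*

By (5) and equivariance, each member of $Ga$ crosses only finitely many others. If $Z$ were infinite, we could therefore choose inductively infinitely many distinct, pairwise disjoint curves in $Z$. This is impossible because $F$ has finite type.

*Step 2. If $u\in G$ fixes $c_k$ and $c_l$, where $k\ne l$, then $ua\in Z$.*

By Lemma 1, $a$ crosses $c_k$ or $c_l$. Hence so does $ua$, and $ua$ meets $F^\circ$.

Let $\beta$ be a component of $\partial F$. It crosses neither $c_k$ nor $c_l$, so the same holds for $u^{-1}\beta$. By Lemma 1, $u^{-1}\beta$ misses $F^\circ$, and so does not cross $a$. Thus $ua$ crosses no component of $\partial F$, and $ua\subset F^\circ$.

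*Step 3. If $g\in G$ and $ga$ meets $F^\circ$ but is not contained in it, then $gc_k$ crosses $c_k$ for at least two indices $k$.*

The curve $ga$ crosses some component $\beta$ of $\partial F$. Thus $g^{-1}\beta$ crosses $a$ and meets $F^\circ$. Fix $v\in P(g^{-1}\beta)$.

By Lemma 1, $ga$ crosses $c_k$ for at least three indices $k$. For each of these, $g^{-1}c_k$ crosses $a$, so we may choose $w_k\in P(g^{-1}c_k)$. Since $g^{-1}c_k$ does not cross $g^{-1}\beta$, (2.1) gives $d(w_k,v)\le1$.

If, for such a $k$, the curve $g^{-1}c_k$ does not cross $c_k$, then $d(c_k,w_k)\le1$, so $d(c_k,v)\le2$. This can happen for at most one index, since the $c_k$ are at distance at least $5$ from one another. For at least two indices, therefore, $g^{-1}c_k$ crosses $c_k$. Equivalently, $c_k$ crosses $gc_k$.

*Step 4. Counting.*

To each $g$ as in Step 3, assign a tuple $(k,l,gc_k,gc_l)$ using two indices supplied by that step. By (5), applied to $c_1,\dots,c_4$, only finitely many tuples occur. If $g$ and $h$ have the same tuple, then $h^{-1}g$ fixes $c_k$ and $c_l$. Step 2 gives $ga\in hZ$.

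Hence the curves of $Ga$ meeting $F^\circ$ lie in finitely many translates of the finite set $Z$. ∎

## 4. The action on the circle

Let $\Gamma\le\operatorname{Homeo}(S^1)$ consist of all maps $\partial\tilde h$, where $h$ represents an element of $G$ and $\tilde h$ covers $h$. By uniqueness in (F2), this is a group containing $\Pi$ as a normal subgroup.

The map $\partial\tilde h$ determines the automorphism of $\Pi$ induced by $\tilde h$. It therefore determines the homotopy class of $h$, and by (F1) its mapping class. If $h$ is isotopic to the identity, this automorphism is inner, so $\partial\tilde h\in\Pi$. We obtain an exact sequence

$$1\longrightarrow\Pi\longrightarrow\Gamma\longrightarrow G\longrightarrow1 .$$

The group $\Gamma$ acts on geodesics of $\mathbb D$ through their endpoints. This action preserves crossing, since two geodesics cross exactly when their endpoints are linked.

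Let $\mathcal A$ be the set of geodesics of $\mathbb D$ that cover curves of $\mathcal T$. If $\gamma\in\Gamma$ maps to $g$ and $A$ covers $a$, then $\gamma A$ covers $ga$, by (F2) applied to a deck transformation with axis $A$. So $\mathcal A$ is $\Gamma$-invariant.

**Lemma 3.**

* *(a) The endpoints of members of $\mathcal A$ are dense in $S^1$.*
* *(b) Any two members of $\mathcal A$ are joined by a finite chain in $\mathcal A$ whose consecutive members cross.*
* *(c) For $A\in\mathcal A$, each compact subset of $\mathbb D$ meets only finitely many geodesics of $\Gamma A$. In particular, for each $\varepsilon>0$, only finitely many have endpoints at Euclidean distance at least $\varepsilon$ from each other.*

*Proof.* Part (a) holds because every $\Pi$-orbit in $S^1$ is dense. Part (c) follows from Proposition 2, since the geodesics covering a single closed geodesic form a locally finite family.

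For (b), join $A,A'\in\mathcal A$ by a path in $\mathbb D$. Choose a block $F$ whose interior contains the projections of $A$, $A'$ and this path. Then $A$ and $A'$ lie in one component $\tilde F$ of the preimage of $F$.

Take $c_1,c_2$ from Lemma 1. They cross, and no curve or essential arc of $F$ is disjoint from both. Their complementary regions in $F$ are therefore discs, once-punctured discs and boundary annuli. Hence $\pi_1(c_1\cup c_2)\to\pi_1(F)$ is onto, and the preimage of $c_1\cup c_2$ in $\tilde F$ is connected.

This preimage is a locally finite union of members of $\mathcal A$, so any two of those members are joined by a finite chain. By Lemma 1, each of $A$ and $A'$ crosses one of them. ∎

For $A\in\mathcal A$, the orientation-preserving elements of $\Pi$ that stabilize $A$ form an infinite cyclic group. Let $p_A$ be a generator.

**Lemma 4.** *For every $A\in\mathcal A$, the group $\langle p_A\rangle$ has finite index in $\operatorname{Stab}_\Gamma(A)$.*

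*Proof.* We first show that an element $\gamma\in\Gamma$ fixing all four endpoints of a crossing pair $A,B\in\mathcal A$ is the identity.

Such a $\gamma$ preserves orientation, since it has more than two fixed points. It normalizes $\langle p_A\rangle$ and fixes the attracting point of $p_A$, so it commutes with $p_A$. It therefore fixes the endpoints of every $p_A^nB$. These points divide both components of $S^1\setminus\partial A$ into compact $\gamma$-invariant intervals.

Let $C\in\mathcal A$ cross $A$. The two endpoints of $\gamma^nC$ stay in two fixed disjoint compact intervals. By Lemma 3(c), the set $\{\gamma^nC:n\in\mathbb Z\}$ is finite. Periodic points of an increasing homeomorphism of an interval are fixed, so $\gamma$ fixes both endpoints of $C$.

We may now repeat the argument with $(C,A)$ in place of $(A,B)$. By Lemma 3(b), $\gamma$ fixes the endpoints of every member of $\mathcal A$. By Lemma 3(a), $\gamma=1$.

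It follows that at most four elements of $\Gamma$ send a given crossing pair $(A,B)$ in $\mathcal A$ to a prescribed ordered pair of geodesics.

Now fix $A$, and choose $B\in\mathcal A$ crossing it. Let $J\subset A$ be a compact fundamental segment for $p_A$. For each $\eta\in\operatorname{Stab}_\Gamma(A)$ there is an integer $k$ such that $p_A^k\eta B$ meets $J$. By Lemma 3(c), there are finitely many possibilities for this geodesic. Hence there are finitely many possibilities for $p_A^k\eta$. ∎

**Proposition 5.** *The group $\Gamma$ acts properly discontinuously on $\Theta$.*

*Proof.* Otherwise there are distinct $\gamma_n\in\Gamma$ and triples $\tau_n$ such that

$$\tau_n\to\tau\in\Theta,\qquad \gamma_n\tau_n\to\tau'\in\Theta .$$

By Lemma 3(a,b), there are $A_1,\dots,A_m\in\mathcal A$ whose union is connected and has endpoints $e_1,e_2,e_3$ in the three different components of $S^1\setminus\tau$.

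For large $n$, the points $e_i$ lie in different components of $S^1\setminus\tau_n$. So the points $\gamma_ne_i$ lie in different components of $S^1\setminus\gamma_n\tau_n$. Any arc containing all three of them must contain two points of $\gamma_n\tau_n$. Since $\tau'$ consists of distinct points, there is $\delta>0$ such that, for large $n$,

$$\operatorname{diam}\{\gamma_ne_1,\gamma_ne_2,\gamma_ne_3\}\ge\delta$$

in the Euclidean metric.

Replace each geodesic $\gamma_nA_j$ by the Euclidean chord with the same endpoints. Crossing is preserved, so these $m$ chords have connected union. That union has diameter at least $\delta$, so one chord has length at least $\delta/m$.

Pass to a subsequence along which the index $j$ of this chord is constant, and put $A=A_j$. By Lemma 3(c), we may pass to a further subsequence, relabelled $(\gamma_n)$, along which $\gamma_nA$ is constant. Then $\gamma_1^{-1}\gamma_n$ stabilizes $A$.

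By Lemma 4, for infinitely many $n$ we have $\gamma_1^{-1}\gamma_n=p_A^{k_n}\eta$, with $\eta$ fixed and the $k_n$ distinct. Along these indices,

$$\eta\tau_n\to\eta\tau,\qquad p_A^{k_n}(\eta\tau_n)\to\gamma_1^{-1}\tau' .$$

This is impossible, because the cyclic group generated by a hyperbolic isometry acts properly discontinuously on $\Theta$. ∎

## 5. Realization without boundary

By Proposition 5 and (F3), there is $\varphi\in\operatorname{Homeo}(S^1)$ such that $\gamma'=\varphi\gamma\varphi^{-1}$ lies in $\operatorname{Isom}(\mathbb D)$ for every $\gamma\in\Gamma$. Put $\Phi=E(\varphi)$ and define a homomorphism

$$\rho\colon\Gamma\to\operatorname{Diff}(\mathbb D),\qquad \rho(\gamma)=\Phi^{-1}\gamma'\Phi .$$

Its image preserves the pullback $\tilde m$ of the Poincaré metric by $\Phi$.

For $p\in\Pi$ we have $\varphi p=p'\varphi$. By (F4), $\Phi p=p'\Phi$, so $\rho(p)=p$. Thus $\tilde m$ descends to a complete hyperbolic metric $m$ on $S$. Its uniformizing group is $\varphi\Pi\varphi^{-1}$, whose fixed points are dense in $S^1$. Hence $m$ is of the first kind, and in particular its punctures are cusps.

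The homomorphism $\rho$ descends to $\sigma\colon G=\Gamma/\Pi\to\operatorname{Isom}(S,m)$. To see that $\sigma$ is a lift, let $h$ represent $g$ and put $\gamma=\partial\tilde h$. For $p\in\Pi$,

$$\rho(\gamma)\,p\,\rho(\gamma)^{-1}=\rho(\gamma p\gamma^{-1})=\tilde hp\tilde h^{-1}.$$

So the geodesic homotopy from $\rho(\gamma)$ to $\tilde h$ descends to a homotopy from $\sigma(g)$ to $h$. By (F1), $\sigma(g)$ represents $g$.

This proves Theorem A when $\partial S=\varnothing$. Note that $m$ and $\sigma(G)$ are smooth for the reference smooth structure.

## 6. Realization with boundary

Suppose that $\partial S\ne\varnothing$ and that (5) holds. The boundary circles give a set $I$ of punctures of the interior $S^\circ$. The surfaces $S$ and $S^\circ$ have the same curves, and by (F1) restriction embeds $G$ in $\operatorname{Map}(S^\circ)$. The set $\mathcal T$ is invariant under $G$ and under compactly supported homeomorphisms of $S^\circ$.

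Sections 3–5 therefore give a hyperbolic structure $X$ of the first kind on $S^\circ$ and an isometric lift $\sigma$ of $G$. This lift preserves the set of cusps $I$. We will truncate these cusps and uniformize again.

We use two standard facts [Bu, Chapter 4], applied on orientation covers if necessary. First, cusps have pairwise disjoint canonical neighbourhoods isometric to $\{\operatorname{Im}z>1/2\}/(z\mapsto z+1)$. Second, a boundary geodesic of length $l$ has a half-collar of conformal modulus

$$\mu(l)=\frac1l\arctan\frac1{\sinh(l/2)} .$$

Here modulus means height divided by circumference. The function $\mu$ is decreasing, and $\mu(1)=1.09\ldots>1$.

Let $Q=[1,3]^{I/G}$, with the product topology. We regard $t\in Q$ as a $G$-invariant family $(t_i)_{i\in I}$. Obtain $X_t$ from $X$ by deleting $\{\operatorname{Im}z>t_i\}$ from each cusp $i\in I$. It is $\sigma(G)$-invariant.

Uniformizing the double of $X_t$ gives a canonical hyperbolic metric $m_t$ with geodesic boundary in its conformal class. This metric is $\sigma(G)$-invariant, and the punctures outside $I$ remain cusps. Let $l_i(t)$ be the length of its $i$th boundary component. It depends only on the orbit of $i$.

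*If $t_i=3$, then $l_i(t)<1$.* The double contains an annulus of modulus $2(3-\frac12)=5$ around this component. The Schwarz lemma gives $l_i(t)\le\pi/5$.

*If $t_i=1$, then $l_i(t)>1$.* The half-collar of this component lifts to an essential annulus in the cover of $X$ associated with the cusp $i$. It lies in $\{0<\operatorname{Im}z\le1\}/(z\mapsto z+1)$. Hence $\mu(l_i(t))\le1<\mu(1)$.

*Each $l_i$ is continuous on $Q$.* For $s,t\in Q$, map $X_t$ to $X_s$ by an affine vertical stretch on each annulus $\{1/2\le\operatorname{Im}z\le t_i\}$ and by the identity elsewhere. These maps are $5$-quasiconformal. If $s\to t$ coordinatewise, their Beltrami coefficients tend to zero almost everywhere.

Double these maps, lift them to $\mathbb D$, and normalize them at three boundary points. By the standard convergence theorem for quasiconformal maps [LV, Chapter IV, §5], they converge locally uniformly to the identity. The corresponding deck transformations converge, so $l_i(s)\to l_i(t)$. Since $Q$ is metrizable, this proves continuity.

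Now define a continuous map $R\colon Q\to Q$ by

$$R(t)_i=\min\bigl\{3,\ \max\{1,\ t_i+l_i(t)-1\}\bigr\}.$$

By the Schauder–Tychonoff theorem, $R$ has a fixed point $t$. The two length estimates exclude $t_i=1$ and $t_i=3$. Therefore $l_i(t)=1$ for every $i$.

Finally, the closures in $S$ of the cusp neighbourhoods $\{\operatorname{Im}z\ge3/4\}$, for $i\in I$, form a locally finite family of disjoint boundary collars. Shrinking these collars gives a homeomorphism $j\colon S\to X_t$ that is homotopic to the identity as a map into $S$. The maps $j^{-1}\sigma(g)j$ preserve $j^*m_t$, and they represent the elements $g$ by (F1). This completes the proof of Theorem A. ∎

**Corollary 6.**

* *(a) If a finite-index subgroup of $G$ is realizable, then so is $G$.*
* *(b) If every curve of one topological type has a finite $G$-orbit, then $G$ is finite.*

*Proof.* For (a), each $G$-orbit is a finite union of orbits of the subgroup, so (4) passes to $G$. For (b), condition (5) holds, so $G$ acts properly discontinuously by isometries. The stabilizer of a closed geodesic is then finite, and by hypothesis one such stabilizer has finite index. ∎

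Realization of finite groups is the case of (a) in which the subgroup is trivial. Part (b) recovers the theorem of [ACCL] that compact subgroups of $\operatorname{Map}(S)$ are finite.

## 7. Uniqueness and lifting

In this section $\partial S=\varnothing$.

**Lemma 7.** *Let $\sigma_1,\sigma_2$ be lifts of $G$ preserving hyperbolic metrics $m_1,m_2$ of the first kind. There is a diffeomorphism $k\colon(S,m_1)\to(S,m_2)$, isotopic to the identity, with $k\sigma_1(g)k^{-1}=\sigma_2(g)$ for all $g\in G$.*

*Proof.* Write $(S,m_i)=\mathbb D/\Pi_i$. Let $u\colon\mathbb D\to\mathbb D$ cover the identity map $(S,m_1)\to(S,m_2)$, and put $\psi=\partial u$.

Let $\lambda\in\operatorname{Isom}(\mathbb D)$ cover $\sigma_1(g)$ for the first covering. Then $u\lambda u^{-1}$ covers $\sigma_1(g)$ for the second. Lifting a homotopy from $\sigma_1(g)$ to $\sigma_2(g)$ gives an isometry $\lambda'$ that covers $\sigma_2(g)$ and induces the same automorphism of $\Pi_2$ as $u\lambda u^{-1}$.

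Uniqueness in (F2) gives $\psi\lambda=\lambda'\psi$. By (F4),

$$E(\psi)\lambda=\lambda'E(\psi).$$

When $\lambda\in\Pi_1$, we have $\lambda'=u\lambda u^{-1}$. Thus $E(\psi)$ descends to a diffeomorphism $k$ that is homotopic, and hence isotopic, to the identity. The displayed equation gives $k\sigma_1(g)=\sigma_2(g)k$. ∎

**Lemma 8.** *Every properly discontinuous group $H$ of homeomorphisms of $S$ preserves a hyperbolic metric of the first kind.*

*Proof.* Finite group actions on surfaces are locally linear, by the classical theorem of Kerékjártó. Thus $O=S/H$ is a $2$-orbifold, and we may give it a smooth structure.

We first construct a Riemannian metric on $O$ and compactly supported Lipschitz functions $w_n$ with two properties. On each compact set, $w_n=1$ for large $n$. Also, the Dirichlet energies of the $w_n$ tend to zero.

If $O$ is compact, take any metric and $w_n=1$. Otherwise choose a proper smooth function $O\to[0,\infty)$ and an increasing sequence of regular values tending to infinity. The corresponding level sets are compact $1$-orbifolds $L_n$ with disjoint product neighbourhoods. Choose the metric so that the $n$th neighbourhood contains a Riemannian product $L_n\times[0,h_n]$ with $\operatorname{length}(L_n)/h_n\le1/n$. Let $w_n$ be $1$ below this product, $0$ above it, and linear across it. Its energy is at most $1/n$.

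Pull this metric back to $S$ and uniformize. We obtain an $H$-invariant hyperbolic structure $S=\mathbb D/\Pi'$. The isometries covering elements of $H$ form a discrete group $\Lambda$ with $O=\mathbb D/\Lambda$. Since $\Pi'$ is non-elementary and normal in $\Lambda$, the two groups have the same limit set.

If this limit set is not $S^1$, some sector

$$U=\{re^{i\theta}: r_0\le r<1,\ |\theta-\theta_0|\le\varepsilon\}$$

projects injectively and properly to $O$. For large $n$, the pullback of $w_n$ to $U$ equals $1$ on $r=r_0$ and vanishes near $r=1$. By Cauchy–Schwarz along radial segments, its energy is at least $2\varepsilon/\log(1/r_0)$. Energy is conformally invariant, so this is a contradiction. ∎

*Proof of Theorem B.* The first statement follows from Lemmas 7 and 8.

An isometry homotopic to the identity is covered by an isometry commuting with the deck group, so it is the identity. By Lemma 8, every properly discontinuous subgroup of $\operatorname{Homeo}(S)$ therefore injects into $\operatorname{Map}(S)$. By Theorem A, the images are exactly the subgroups satisfying (5). If two images are conjugate, we may conjugate by a homeomorphism to make them equal, and then apply the first statement. ∎

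*Proof of Theorem C.* Use the reference smooth structure of Section 2. Call a lift *good* if it preserves a smooth hyperbolic metric of the first kind. Every realizable group has a good lift by Section 5. Goodness is preserved by restriction to subgroups and by conjugation by diffeomorphisms. By Lemma 7, two good lifts of one group are conjugate by a diffeomorphism isotopic to the identity.

This gives the following extension property.

> (∗) If $K\le G$ and $G$ is realizable, then every good lift of $K$ extends to a good lift of $G$.

Indeed, take any good lift of $G$ and conjugate it to agree with the given lift on $K$.

(a) By Bass–Serre theory [Se], there is a subtree $T_0$ containing one vertex from each orbit, such that $H$ is generated by the stabilizers $H_v$, for $v\in T_0$, together with stable letters $t_e$. Besides the relations of the $H_v$, the defining relations are of two kinds:

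* the two copies of $H_v\cap H_w$ are identified when $v,w\in T_0$ are adjacent;
* each $t_e$ conjugates a subgroup $K_e$ of some $H_v$ onto a subgroup $K_e'$ of some $H_w$ by a prescribed isomorphism.

Choose a root of $T_0$. By (∗) and induction on the distance from the root, choose good lifts $\sigma_v$ of the $H_v$ satisfying the relations of the first kind.

For each $e$, choose a diffeomorphism $f_e$ representing $t_e$. Both $x\mapsto f_e\sigma_v(t_e^{-1}xt_e)f_e^{-1}$ and $\sigma_w|_{K_e'}$ are good lifts of $K'_e$. Some diffeomorphism $k_e$ isotopic to the identity conjugates the first to the second. Sending $t_e$ to $k_ef_e$ satisfies the remaining relations and defines a lift of $H$.

(b) We first show that $H$ is countable. Choose crossing curves $a,b$ with geometric intersection number $N$. A group of isometries preserving both geodesics acts freely on the $4N$ triples consisting of an intersection point, a unit tangent to $a$ there, and a unit tangent to $b$ there.

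Thus every finitely generated subgroup of $\operatorname{Stab}_H(a)\cap\operatorname{Stab}_H(b)$ has order at most $4N$, and this intersection is finite. There are only countably many pairs of curves, so $H$ is countable.

Write $H$ as an increasing union of finitely generated subgroups $H_n$. By (∗), they have compatible good lifts. Their union is a lift of $H$ to $\operatorname{Diff}(S)$.

Locally finite groups fall under (b). Virtually free groups act on trees without inversions and with finite vertex stabilizers [Sc], so they fall under (a). ∎

## 8. Realizability is not a local property

The following examples use Denjoy's construction, as do the irrational rotations in [BFT].

Let $L\le\mathbb R$ be a countable dense subgroup containing $\mathbb Z$. Replace each point of $L$ by an interval, using lengths that are $\mathbb Z$-periodic and summable over one period. Let $L$ act affinely between the inserted intervals.

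This gives an action $x\mapsto\lambda\cdot x$ of $L$ on a new copy of $\mathbb R$, together with a monotone collapsing map $q\colon\mathbb R\to\mathbb R$ satisfying

$$q(\lambda\cdot x)=q(x)+\lambda .$$

The complement $C$ of the interiors of the inserted intervals is invariant, closed, perfect and nowhere dense. Moreover $q(C)=\mathbb R$.

Let $L$ act through the first coordinate on $S=\mathbb R^2\setminus(C\times\{0\})$. This surface is a sphere minus a Cantor set. The action on its ends is faithful, so $L$ embeds in $\operatorname{Map}(S)$. Each nonzero $\lambda$ acts on $\mathbb R$ without fixed points, so it generates a properly discontinuous action on $S$. Hence every cyclic subgroup of $L$ is realizable.

Choose $x<y$ outside $C$ with $0<q(y)-q(x)<1/2$. Let $a$ be the boundary of $[x,y]\times[-1,1]$. Suppose that $\lambda\in L$ and $0<\lambda<q(y)-q(x)$.

The curves $a$ and $\lambda a$ enclose the sets of ends $C\cap[x,y]$ and $C\cap[\lambda\cdot x,\lambda\cdot y]$. These sets intersect, neither contains the other, and their union omits some ends. So the curves cross. Different values of $\lambda$ give different curves, and there are infinitely many such values. Thus (5) fails, and $L$ is not realizable.

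This gives three examples.

* Taking $L=\mathbb Z+\mathbb Z\sqrt2$ gives a non-realizable $\mathbb Z^2$ all of whose cyclic subgroups are realizable.
* Taking $L=\mathbb Q$ gives a non-realizable group all of whose finitely generated subgroups are realizable.
* For $L=\mathbb Q$, the group $\mathbb Q/\mathbb Z$ acts on $S/\mathbb Z$, faithfully on its ends. The same curves cross there, since $q(y)-q(x)<1/2$. This gives a locally finite subgroup that is not realizable.

In particular, the diffeomorphisms in Theorem C cannot in general be replaced by isometries.

## References

[ACCL] S. Afton, D. Calegari, L. Chen, R. A. Lyman, *Nielsen realization for infinite-type surfaces*, Proc. Amer. Math. Soc. 149 (2021); arXiv:2002.09760.

[APV] T. Aougab, P. Patel, N. G. Vlamis, *Isometry groups of infinite-genus hyperbolic surfaces*, Math. Ann. 381 (2021).

[BFT] M. Bestvina, F. Fanoni, J. Tao, *Towards Nielsen–Thurston classification for surfaces of infinite type: well-tempered homeomorphisms*, arXiv:2303.12413.

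[Bo] B. H. Bowditch, *Convergence groups and configuration spaces*, in Geometric Group Theory Down Under, de Gruyter, 1999.

[Bu] P. Buser, *Geometry and Spectra of Compact Riemann Surfaces*, Birkhäuser, 1992.

[CC] J. Cantwell, L. Conlon, *Hyperbolic geometry and homotopic homeomorphisms of surfaces*, Geom. Dedicata 177 (2015); arXiv:1305.1379.

[CH] L. Chen, Y. M. He, *Non-realizability of some big mapping class groups*, arXiv:2111.08583.

[CJ] A. Casson, D. Jungreis, *Convergence groups and Seifert fibered 3-manifolds*, Invent. Math. 118 (1994).

[DE] A. Douady, C. J. Earle, *Conformally natural extension of homeomorphisms of the circle*, Acta Math. 157 (1986).

[Ep] D. B. A. Epstein, *Curves on 2-manifolds and isotopies*, Acta Math. 115 (1966).

[Ga] D. Gabai, *Convergence groups are Fuchsian groups*, Ann. of Math. 136 (1992).

[Ke] S. P. Kerckhoff, *The Nielsen realization problem*, Ann. of Math. 117 (1983).

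[LV] O. Lehto, K. I. Virtanen, *Quasiconformal Mappings in the Plane*, 2nd ed., Springer, 1973.

[Ma] V. Markovic, *Quasisymmetric groups*, J. Amer. Math. Soc. 19 (2006).

[MM] H. Masur, Y. Minsky, *Geometry of the complex of curves I: Hyperbolicity*, Invent. Math. 138 (1999).

[Pe] R. C. Penner, *A construction of pseudo-Anosov homeomorphisms*, Trans. Amer. Math. Soc. 310 (1988).

[Ša] D. Šarić, *Train tracks and measured laminations on infinite surfaces*, Trans. Amer. Math. Soc. 374 (2021).

[Sc] G. P. Scott, *An embedding theorem for groups with a free subgroup of finite index*, Bull. London Math. Soc. 6 (1974).

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[Sw] E. L. Swenson, *Convergence groups from subgroups*, Geom. Topol. 6 (2002); arXiv:math/0212386.

[Th] W. P. Thurston, *On the geometry and dynamics of diffeomorphisms of surfaces*, Bull. Amer. Math. Soc. 19 (1988).

[Tu] P. Tukia, *Homeomorphic conjugates of Fuchsian groups*, J. Reine Angew. Math. 391 (1988).
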